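\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{koro}[satz]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cit}[1]{\textbf{\cite{#1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MVal}{\mathbf{MVal}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\begin{document}

\begin{center}
{\LARGE The Isoperimetric Problem for\\[0.2cm] Minkowski Valuations of Almost Every Degree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\footnotesize{\bf Abstract.}
Let $\Phi$ be any non-trivial continuous, translation invariant and rotation equivariant Minkowski valuation on $\mathbb{R}^n$ of degree $i$, where $C\le i\le n-C\log n$ for an absolute constant $C$. We prove that Euclidean balls are the only minimizers of $V_{i+1}(\Phi K)$ among convex bodies of given volume. No monotonicity, parity or smoothness of $\Phi$ is required. The volume can be replaced by an intrinsic volume whose order exceeds $i$ by at most a logarithmic term.
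\end{quote}

\section{Introduction}

The isoperimetric inequality belongs to a chain of inequalities, due to Minkowski and Aleksandrov, which compare the intrinsic volumes $V_1,\dots,V_n$ of a convex body and single out Euclidean balls. Projection bodies sharpen this chain. Petty \cit{Petty} conjectured that ellipsoids minimize the volume of the projection body among convex bodies of given volume. Lutwak \cit{Lutwak} showed that this would make balls minimizers of $V_{i+1}(\Pi_iK)$ among bodies of given $V_{i+1}(K)$, where $\Pi_iK$ is the projection body of order $i$. Petty's conjecture has recently been proved, by Chen, Feng, Li, Xi and Xu \cit{Chen} for $n=3$ and by OpenAI \cit{OpenAI} for $n\ge4$.

Since the work of Ludwig \cit{Ludwig}, projection bodies have been understood as Minkowski valuations, and it has been asked which of their inequalities come from the valuation property and the compatibility with rigid motions alone. Let $\mathcal K^n$, $n\ge3$, be the space of convex bodies (non-empty compact convex sets) in $\mathbb R^n$, and let $B$ be the Euclidean unit ball.

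\medskip\noindent{\bf Definition} \emph{We write $\MVal_i$ for the set of continuous maps $\Phi:\mathcal K^n\to\mathcal K^n$ which are translation invariant, $\mathrm{SO}(n)$ equivariant, homogeneous of degree $i$, and satisfy
\[\Phi(K\cup L)+\Phi(K\cap L)=\Phi K+\Phi L\]
whenever $K\cup L$ is convex. The map $K\mapsto\{0\}$ is called trivial.}
\medskip

For $1\le i\le n-1$, this is an infinite-dimensional cone. It contains $\Pi_i$ and a mean section operator of Goodey and Weil \cit{GW92}. Schuster \cit{Schu10} described its smooth even members by Crofton measures and proved a Brunn--Minkowski inequality for the functional $V_{i+1}(\Phi K)$ when $\Phi$ is even. The parity assumption was removed in \cit{ABS}, and a convolution representation of all of $\MVal_i$ was reached in \cit{SW} and \cit{Dorrek}.

Much less is known about the isoperimetric problem for the same functional: do balls minimize
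\begin{equation}\label{ratio}
V_{i+1}(\Phi K)/V_{i+1}(K)^i\,?
\end{equation}
For monotone $\Phi$ of degree one they do \cit{Schu07}. For $i\ge2$, Ortega-Moreno and Schuster \cit{OMS} connected the question with the fixed points of $\Phi^2$, and local uniqueness results near the ball were obtained in \cit{Ivaki,OMS,BO}. Sharp inequalities for the polar body of $\Phi K$ are known under positivity assumptions on the Crofton measure \cit{HS,HKS}; see \cit{BOS} for a recent account.

Our main result solves the isoperimetric problem with prescribed volume for \emph{all} Minkowski valuations of almost every degree.

\begin{theorem}\label{thm1}
There is an absolute constant $C$ with the following property. If $C\le i\le n-C\log n$ and $\Phi\in\MVal_i$ is non-trivial, then among convex bodies $K$ of given positive volume, $V_{i+1}(\Phi K)$ is minimized precisely by Euclidean balls.
\end{theorem}

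In fact, the volume can be replaced by an intrinsic volume of order close to $i+1$. Put $w_j(K)=V_j(K)/V_j(B)$. A non-trivial $\Phi\in\MVal_i$ can be scaled so that $\Phi B=B$, and then $w_1(\Phi K)=w_i(K)$.

\begin{theorem}\label{thm2}
There is an absolute constant $C$ with the following property. Let $C\le i\le n-1$ and
\[i+C\log\frac{en}{n-i}\le l\le n,\]
and let $\Phi\in\MVal_i$ satisfy $\Phi B=B$. If $K\in\mathcal K^n$ has dimension at least $l$, then
\begin{equation}\label{main}
w_{i+1}(\Phi K)^{1/(i+1)}\ge w_l(K)^{i/l},
\end{equation}
with equality if and only if $K$ is a ball.
\end{theorem}

The left side of (\ref{main}) is at most $w_i(K)$. Hence every such $\Phi$ gives a strengthening of the classical inequality between $V_i$ and $V_l$. The question (\ref{ratio}) is the case $l=i+1$. If $i/n$ stays away from $1$, Theorem \ref{thm2} answers it up to a bounded shift of the index.

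Both theorems follow from an estimate which remains valid up to the degree $n-1$.

\begin{theorem}\label{thm3}
There is an absolute constant $C$ with the following property. If $C\le i\le n-1$, $\Phi\in\MVal_i$ satisfies $\Phi B=B$, and $K\in\mathcal K^n$ has dimension at least $i+1$, then
\[\frac{w_1(\Phi K)}{w_{i+1}(\Phi K)^{1/(i+1)}}\le\left(\frac{w_i(K)}{w_{i+1}(K)^{i/(i+1)}}\right)^{C\log\frac{en}{n-i}}.\]
\end{theorem}

An affirmative answer to (\ref{ratio}) would be Theorem \ref{thm3} with exponent $1$. We do not reach this exponent. In particular, our results do not contain Petty's inequality. They also say nothing about small degrees, and the constants produced by the proof are very large.

We work with the symmetric pairing of $K$ and $L$ that underlies \cit{Lutwak} and \cit{Schu10}, but let the two degrees vary independently. When one degree is small, the pairing is estimated by spherical harmonics. For this we compare the multipliers of an arbitrary Minkowski valuation with those of a mean section operator (Section 5). The proof in \cit{OpenAI} also rests on a harmonic estimate, but it uses the convexity of the kernel $|u\cdot v|$, which general valuations do not share. We pass instead to large degrees by an induction over both degrees (Section 6). It is based on the class reduction technique of Schneider \cit{Schn87} and Lutwak \cit{Lutwak}, in a weighted form that produces parallel bodies.

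\section{Background material}

We refer to Schneider's book \cit{Schneider} for the Brunn--Minkowski theory. The letters $C,C_0$ denote positive absolute constants, and $C$ may change from line to line.

Let $h(K,\cdot)$ be the support function of $K$ and let $V(\cdot,\dots,\cdot)$ denote mixed volume. For $0\le j\le n-1$ and $\dim K\ge j$, let $\mu_j(K)$ be the area measure $S_j(K,\cdot)$, normalized to be a probability measure. It has its centroid at the origin, $\mu_0(K)$ is the uniform measure, and
\begin{equation}\label{mixed}
\int_{S^{n-1}}h(L,u)\,d\mu_j(K,u)=\frac{V(K[j],L,B[n-1-j])}{V_n(B)\,w_j(K)}.
\end{equation}

Let $\N_j$ be the set of convex bodies of dimension at least $j+1$ with $w_1(K)=1$ and Steiner point at the origin. For $K\in\N_j$ define
\[y_j=\log\frac{w_j}{w_{j+1}},\qquad \gamma_j=-\frac{\log w_{j+1}}{j+1},\qquad \eps_j=y_j-\gamma_j=\log\frac{w_j}{w_{j+1}^{j/(j+1)}}.\]
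All three vanish for $j=0$. By the Aleksandrov--Fenchel inequality, $y_j$ is non-decreasing in $j$. From (\ref{mixed}),
\begin{equation}\label{self}
\int_{S^{n-1}}h(K,u)\,d\mu_j(K,u)=e^{-y_j(K)}.
\end{equation}
In this notation, the general Minkowski inequality (see \cit{Schneider}, p.\ 427) states that for $1\le j\le n-1$ and $K,L\in\N_j$,
\begin{equation}\label{mink}
\int_{S^{n-1}}h(L,u)\,d\mu_j(K,u)\ge e^{-\eps_j(K)-\gamma_j(L)},
\end{equation}
with equality if and only if $K=L$. Taking $L=B$, we see that $\eps_j(K)\ge0$, with equality only for $K=B$.

\begin{lem}\label{lemseq}
If $K\in\N_t$ and $1\le j\le t$, then
\begin{equation}\label{rec}
\gamma_j-\gamma_{j-1}=\frac{\eps_j}{j},\qquad y_j-y_{j-1}+\eps_{j-1}=\frac{j+1}{j}\,\eps_j.
\end{equation}
Moreover, for $0\le s<t$,
\begin{equation}\label{two}
\frac{(s+2)(t-s)}{(s+1)(t+1)}\,\eps_{s+1}\le\gamma_t-\gamma_s\le\frac{t-s}{s+1}\,\eps_t.
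\end{equation}
\end{lem}

\pf Both identities follow from $(j+1)\gamma_j=j\gamma_{j-1}+y_j$. The second one shows that $E_j=(j+1)\eps_j$ is non-decreasing. Now (\ref{two}) follows from $\gamma_t-\gamma_s=\sum_{j=s+1}^tE_j\big(\frac1j-\frac1{j+1}\big)$. \qed

\section{Spherical harmonics}

The facts used in this section without proof can be found in \cit{Groemer} and \cit{AAR}. Inner products on $S^{n-1}$ refer to the uniform probability measure. We write $\mu^{(k)}$ for the component of a measure $\mu$ in the space $\mathcal H_k^n$ of spherical harmonics of degree $k$. The operator $\Box=1+\frac1{n-1}\Delta_S$ acts on $\mathcal H^n_k$ as multiplication by $-\beta_k$, where
\[\beta_k=\frac{(k-1)(k+n-1)}{n-1}.\]

Put $R(x)=\Gamma(\frac{x+1}2)/\Gamma(\frac x2)$. For $x\ge1$, this is comparable to $\sqrt x$. For $m\ge2$, let $\sigma_m$ be the distribution of a coordinate of a uniform point of $S^{m-1}$. Its density on $[-1,1]$ is $\pi^{-1/2}R(m-1)(1-t^2)^{(m-3)/2}$.

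Zonal functions are identified with functions on $[-1,1]$. The Legendre polynomial $P=P_k^n$ of dimension $n$, with $P(1)=1$, satisfies
\begin{equation}\label{ode}
(1-t^2)P''+(n-1)(P-tP')=-(n-1)\beta_kP
\end{equation}
and
\begin{equation}\label{der}
P'=\frac{k(k+n-2)}{n-1}P_{k-1}^{n+2},\qquad\int P^2\,d\sigma_n=\frac1{\dim\mathcal H_k^n}.
\end{equation}
The factor in the first formula is at most $k^2$.

The following numbers will serve as a scale for multipliers. For $k\ge0$ and real $0<x<n$, let
\[\Lambda_k^n(x)=\frac{\Gamma(\frac{k+1}2)\,\Gamma(\frac{n-1}2)}{\Gamma(\frac12)\,\Gamma(\frac{k+n-1}2)}\cdot\frac{\Gamma(\frac x2)\,\Gamma(\frac{k+n-x}2)}{\Gamma(\frac{k+x}2)\,\Gamma(\frac{n-x}2)}.\]
Then $\Lambda_k^n(1)=1$ and $|P_k^n(0)|\le\Lambda_k^n(n/2)$, with equality for even $k$.

\begin{lem}\label{lemLambda}
\begin{enumerate}
\item[(a)] If $k$ is even and $2\le p<n$, then $\int P_k^n\,d\sigma_p=\Lambda_k^n(p)$.
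\item[(b)] For $k\ge2$, the function $D_k=-(\log\Lambda_k^n)'$ is symmetric about $n/2$ and decreasing on $(0,n/2]$. It satisfies $D_k(x)\ge1/x$, and $D_k(x)\ge\log(1+k)/(2x)$ for $x\ge1$.
\item[(c)] If $1\le p\le n/2$, then $\Lambda_k^{n+2}(p)\le2\Lambda_k^n(p)$ and $\Lambda_k^n(p)\le C\sqrt p\,\Lambda_{k+1}^n(p)$.
\end{enumerate}
\end{lem}

\pf (a) We have $P_{2r}^n(t)={}_2F_1(-r,r+\frac{n-2}2;\frac{n-1}2;1-t^2)$ and $\int(1-t^2)^s\,d\sigma_p=(\frac{p-1}2)_s/(\frac p2)_s$. Termwise integration gives a balanced ${}_3F_2$ series. By the Pfaff--Saalsch\"utz formula, its sum is $(\frac12)_r(\frac{n-p}2)_r/\big((\frac{n-1}2)_r(\frac p2)_r\big)$.

(b) We have $D_k(x)=d(x)+d(n-x)$, where
\[d(x)=\sum_{s\ge0}\Big(\frac1{x+2s}-\frac1{x+k+2s}\Big)\]
is positive and convex. This gives the symmetry and the monotonicity. The sum increases with $k$ and equals $1/x$ for $k=2$. Comparison with an integral gives $d(x)\ge\frac12\log(1+k/x)$, and $(1+k/x)^x\ge1+k$ for $x\ge1$.

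(c) This follows from
\[\frac{\Lambda_k^{n+2}(p)}{\Lambda_k^n(p)}=\frac{(n-1)(k+n-p)}{(n-p)(k+n-1)},\qquad
\frac{\Lambda_{k+1}^n(p)}{\Lambda_k^n(p)}=\frac{R(k+1)\,R(k+n-p)}{R(k+p)\,R(k+n-1)}.\]
\qed

For a function $\phi$ on $[-1,1]$ and $s\ge0$, put $\|\phi\|_s=\sup_t(1-t^2)^{s/2}|\phi(t)|$. Since $|t|(1-t^2)^{q/2}\le q^{-1/2}$ for $q>0$, we have
\begin{equation}\label{norms}
\|t\phi\|_{s+q}\le q^{-1/2}\|\phi\|_s,\qquad\|\phi-\phi(0)\|_{s+q}\le q^{-1/2}\|\phi'\|_s.
\end{equation}

\begin{lem}\label{lemenv}
If $k$ is even and $p$ is an integer with $2\le p\le n/2$, then
\[\|P_k^n\|_p\le C(k+1)\Lambda_k^n(p).\]
\end{lem}

\pf Suppose first that $n=2p$, and put $\nu=p-1$. The function $z(\theta)=\sin^\nu\theta\,P_k^n(\cos\theta)$ vanishes at $0$ and $\pi$ and solves
\[-z''+\nu(\nu-1)z/\sin^2\theta=(k+\nu)^2z.\]
Hence $\int z'^2\le(k^2+2k\nu+\nu)\int z^2\le\nu(k+1)^2\int z^2$. By (\ref{der}),
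\[\max z^2\le\int_0^\pi|zz'|\,d\theta\le(k+1)\sqrt\nu\int_0^\pi z^2\,d\theta\le\frac{C(k+1)}{\dim\mathcal H_k^n}.\]
For $k=2r$, we have $\Lambda_k^n(p)=(\frac12)_r/(\frac{n-1}2)_r$ and
\[\dim\mathcal H_k^n\ge\frac{(n-1)_k}{k!}\ge\frac{(\frac{n-1}2)_r^2}{(\frac12)_r\,r!}\ge\frac1{(k+1)\Lambda_k^n(p)^2}.\]
This proves the claim for $n=2p$.

If $n>2p$, then $P_k^n=\sum_lc_lP_l^{2p}$ with $c_l\ge0$, where $l\le k$ is even. Indeed, the kernel $P_k^n(u\cdot v)$ is positive definite, and it remains so on a subsphere (cf.\ \cit{Schoenberg}). Thus $\|P_k^n\|_p\le C(k+1)\sum_lc_l\Lambda_l^{2p}(p)$. By Lemma \ref{lemLambda}(a), the last sum is $\int P_k^n\,d\sigma_p=\Lambda_k^n(p)$. \qed

\section{Minkowski valuations}

For a zonal function $f$ and a measure $\mu$, write $(\mu\ast f)(u)=\int f(u\cdot v)\,d\mu(v)$. We need three known results.

\begin{satz}\label{known}
Let $1\le i\le n-1$.
\begin{enumerate}
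\item[(a)] \emph{(Dorrek \cit{Dorrek}, see also \cit{SW})} For every $\Phi\in\MVal_i$, there is a unique zonal $f\in L^1(S^{n-1})$, orthogonal to the linear functions, such that
\[h(\Phi K,\cdot)=w_i(K)\,\mu_i(K)\ast f.\]
Here the right side is read as zero if $\dim K<i$.
\item[(b)] \emph{(Parapatits and Schuster \cit{PS})} For this $f$ and every $1\le a\le i$, the function $\mu_a(K)\ast f$ is a support function whenever $\dim K\ge a$.
\item[(c)] \emph{(Goodey and Weil \cit{GW14}; Berg, Parapatits, Schuster and Weberndorfer \cit{BPSW})} The mean section operator $\mathrm M_{n+1-i}$, translated so that its values have Steiner point at the origin, belongs to $\MVal_i$. After scaling, its function $f$ satisfies
\[-\beta_k\int fP_k^n\,d\sigma_n=\Lambda_k^n(i)\qquad\mbox{for all }k\ne1.\]
\end{enumerate}
\end{satz}

Part (b) is the Steiner formula for Minkowski valuations, combined with the Steiner formula for area measures. In (c), $f$ is a multiple of Berg's function, whose harmonic expansion was computed in \cit{BPSW}.

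We call $f$ the \emph{generating function} of $\Phi$. We have $w_1(\Phi K)=w_i(K)\int f\,d\sigma_n$. Thus the integral is positive unless $\Phi$ is trivial, and from now on we normalize it to be $1$. The \emph{multipliers} of $f$ are
\[\lambda_k=-\beta_k\int fP_k^n\,d\sigma_n,\qquad k\ge2.\]

\medskip\noindent{\bf Definition} \emph{A normalized generating function $f$ of a valuation in $\MVal_i$ is admissible of degree $i$ if it is smooth and $f-\eta$ also generates a valuation in $\MVal_i$ for some $\eta>0$.}
\medskip

Convolution with a zonal probability density $\rho$ preserves support functions \cit{Kiderlen}. Therefore, if $\rho$ is smooth and $0<\eta<1$, then
\begin{equation}\label{approx}
(1-\eta)\,f\ast\rho\ast\rho+\eta
\end{equation}
is admissible for every normalized generating function $f$. Its multipliers are those of $f$ times factors in $[0,1]$. As $\eta\to0$ and $\rho$ runs through an approximate identity, these factors tend to $1$, and the corresponding valuations converge pointwise to $\Phi$.

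Let $f$ be admissible of degree $i$. For $0\le a,c\le i$, $K\in\N_a$ and $L\in\N_c$, define $Y_{a,c}(K,L)$ by
\begin{equation}\label{pair}
e^{-Y_{a,c}(K,L)}=\iint f(u\cdot v)\,d\mu_a(K,u)\,d\mu_c(L,v)
=1-\sum_{k\ge2}\frac{\lambda_k}{\beta_k}\big\langle\mu_a(K)^{(k)},\mu_c(L)^{(k)}\big\rangle.
\end{equation}
The second equality is the Funk--Hecke theorem. By Theorem \ref{known}(b), $\mu_a(K)\ast f$ is the support function of a body $N_aK\in\N_{n-1}$ which contains $\eta B$. So the double integral is at least $\eta$. Clearly, $Y_{a,c}(K,L)=Y_{c,a}(L,K)$ and $Y_{0,c}=0$.

The next lemma is a weighted form of class reduction.

\begin{lem}\label{lemext}
Let $f$ be admissible of degree $i$, let $1\le a,c\le i$, and let $S\ge1$. Then
\[F(K,L)=S\eps_a(K)+\eps_c(L)-Y_{a,c}(K,L)\]
attains its minimum on $\N_a\times\N_c$. Every minimizing pair satisfies
\begin{align}
Y_{a,l}(K,L)&=y_l(L),&&0\le l\le c,\label{ELL}\\
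Y_{a,c}(K,L)-Y_{j,c}(K,L)&\le S\big(y_a(K)-y_j(K)\big),&&0\le j\le a.\label{ELK}
\end{align}
\end{lem}

\pf Since $Y_{a,c}\le\log(1/\eta)$, both $\eps_a(K)$ and $\eps_c(L)$ are bounded on a sublevel set of $F$. By (\ref{two}), $\gamma_a\le a\eps_a$ and $\gamma_c\le c\eps_c$. So $w_{a+1}(K)$ and $w_{c+1}(L)$ are bounded away from zero there, and the minimum exists by Blaschke's selection theorem.

Let $(K,L)$ be a minimizing pair. Put
\[b=e^{-Y_{a,c}(K,L)},\quad\tau=(S-1)b,\quad K'=\frac{N_cL+\tau B}{1+\tau},\quad b'=e^{-Y_{a,c}(K',L)}.\]
We integrate $h(K',\cdot)$ against $\mu_a(K)$ and $\mu_a(K')$. By (\ref{mink}) and (\ref{self}),
\[\frac{Sb}{1+\tau}\ge e^{-\eps_a(K)-\gamma_a(K')},\qquad\frac{b'+\tau}{1+\tau}=e^{-\eps_a(K')-\gamma_a(K')}.\]
With the inequality of arithmetic and geometric means, we obtain
\[e^{\eps_a(K)-\eps_a(K')}\ge\frac{b'+(S-1)b}{Sb}\ge\Big(\frac{b'}b\Big)^{1/S},\]
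that is, $F(K',L)\le F(K,L)$. By minimality, equality holds in (\ref{mink}), so $K=K'$. Now put $b_j=e^{-Y_{j,c}(K,L)}$. Then (\ref{self}) gives $e^{-y_j(K)}=(b_j+\tau)/(1+\tau)$, and therefore
\[e^{y_a(K)-y_j(K)}=\frac{b_j+(S-1)b}{Sb}\ge\Big(\frac{b_j}b\Big)^{1/S}.\]
This is (\ref{ELK}). The same argument in the second variable, where the weight is $1$, shows that $L=N_aK$. Thus (\ref{ELL}) follows from (\ref{self}). \qed

We conclude this section by applying Lemma \ref{lemext} to the mean section operators. This bounds a negative Sobolev norm of the area measures by the deficits $\eps_j$. For $K\in\N_j$, put
\[q_j(K)=\sum_{k\ge2}\frac{\Lambda_k^n(j)}{\beta_k}\,\big\|\mu_j(K)^{(k)}\big\|^2.\]

\begin{prop}\label{propq}
If $1\le j\le n-1$ and $K\in\N_j$, then $q_j(K)\le1-e^{-2\eps_j(K)}$.
\end{prop}

\pf For $j=1$, we have $\mu_1(K)=\Box h(K,\cdot)$. Hence, by (\ref{self}), $q_1(K)=1-w_2(K)=1-e^{-2\eps_1(K)}$.

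Let $j\ge2$ and assume the statement for $j-1$. Let $f$ be an approximation (\ref{approx}) of the generating function of $\mathrm M_{n+1-j}$. Then $0\le\lambda_k\le\Lambda_k^n(j)$. Put
\[Q(K)=1-e^{-Y_{j,j}(K,K)}=\sum_{k\ge2}\frac{\lambda_k}{\beta_k}\big\|\mu_j(K)^{(k)}\big\|^2\in[0,1).\]
By Fatou's lemma, it suffices to prove that $Q\le1-e^{-2\eps_j}$. This follows once we show that the function $F$ of Lemma \ref{lemext}, with $a=c=j$ and $S=1$, is non-negative.

We shall use twice that
\begin{equation}\label{elem}
1-\sqrt{st}\ge\sqrt{(1-s)(1-t)},\qquad s,t\in[0,1].
\end{equation}
By (\ref{pair}), the Cauchy--Schwarz inequality and (\ref{elem}), $2F(K,L)\ge F(K,K)+F(L,L)$. So there is a minimizing pair of the form $(K,K)$. By (\ref{ELL}), we have $Q(K)=1-e^{-y_j}$ and $Y_{j,j-1}(K,K)=y_{j-1}$, where all quantities refer to $K$.

By Lemma \ref{lemLambda}(b), $\lambda_k\le\Lambda_k^n(j)\le\theta\Lambda_k^n(j-1)$ with $\theta=(j-1)/j$. Using (\ref{pair}), (\ref{elem}), the inequality $1-\theta Q\ge(1-Q)^\theta$, and the induction hypothesis, we get
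\[e^{-y_{j-1}}\ge1-\sqrt{\theta Q\,q_{j-1}}\ge\sqrt{(1-\theta Q)(1-q_{j-1})}\ge e^{-\theta y_j/2-\eps_{j-1}}.\]
Thus $\gamma_{j-1}\le\theta y_j/2$, and $(j+1)\gamma_j=j\gamma_{j-1}+y_j\le(j+1)y_j/2$. Consequently, $F(K,K)=2\eps_j-y_j=y_j-2\gamma_j\ge0$. \qed

\section{Multipliers of Minkowski valuations}

We now show that the multipliers of an arbitrary Minkowski valuation are controlled by those of a mean section operator of somewhat lower degree. The only property used is the convexity of $\Phi K$ for a disk and for long cylinders over bodies of revolution. Disks were used as test bodies in a similar way in \cit{BO}. The construction in Step 2 below is due to Firey \cit{Firey}.

\begin{satz}\label{thmmult}
Let $80\le i\le n-1$ and $p=\min\{\lfloor3i/4\rfloor,\lfloor n/2\rfloor\}$. If $f$ is admissible of degree $i$, then
\[|\lambda_k|\le Ck^7\Lambda_k^n(p),\qquad k\ge2.\]
\end{satz}

\pf Put $g=\Box f$, so that $\lambda_k=\int gP_k^n\,d\sigma_n$. Choose an even integer $r$ with $|r-7i/8|\le1$, and let $j=i-r$ and $m=n-r$. Then
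\[j-1\ge i/10,\qquad r-p\ge i/10,\qquad m\ge n/10,\qquad j\le m-1.\]

\medskip\noindent\emph{Step 1. We have $\int g\,d\sigma_m\le C$.}

Let $G$ be an $i$-dimensional subspace. The measure $\mu_i(B\cap G)$ is uniform on $S^{n-1}\cap G^\bot$. So $h=\mu_i(B\cap G)\ast f$ is a smooth support function with mean value $1$, invariant under $\mathrm O(G)\times\mathrm O(G^\bot)$. We extend it homogeneously of degree one. Choose an $m$-dimensional subspace $E\supseteq G^\bot$. Then $\dim(E\cap G)=j$.

Consider a point $x+y\in E$ with $0\ne x\in G$ and $y\in G^\bot$. The Hessian of $h$ at this point is positive semidefinite, and its restriction to $G\cap x^\bot$ is a multiple $\alpha\ge0$ of the identity. For the Laplacians of $\mathbb R^n$ and of $E$, this gives $\Delta h=\Delta_Eh+r\alpha$ and $\Delta_Eh\ge(j-1)\alpha$. Hence $\Delta h\le\frac{i-1}{j-1}\Delta_Eh\le10\,\Delta_Eh$. Denoting the mean value over $S^{n-1}\cap E$ by $\mathrm{av}_E$, we obtain
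\[\int g\,d\sigma_m=\mathrm{av}_E(\Box h)=\frac{\mathrm{av}_E(\Delta h)}{n-1}\le10\,\frac{m-1}{n-1}\,\mathrm{av}_E(h).\]
By Jensen's inequality, the standard Gaussian mean of $h$ over $E$ is at most that over $\mathbb R^n$. Thus $\mathrm{av}_E(h)\le R(n)/R(m)\le C$.

\medskip\noindent\emph{Step 2. Let $Z$ be a polynomial with $Z'(0)=0$, and put $U=-(1-t^2)Z'/t$. If $Z>0$ and $jZ+U>0$ on $[-1,1]$, then}
\begin{equation}\label{pos}
\int g\,\Big(Z+\frac U{m-1}\Big)\,d\sigma_m\ge0.
\end{equation}

Fix an $m$-dimensional subspace $E$ and a unit vector $\bar e\in E$. For every convex body $K$ of dimension at least $i$,
\[\int g(\bar e\cdot v)\,d\mu_i(K,v)=\Box h(N_iK,\bar e)\ge0,\]
where, as before, $h(N_iK,\cdot)=\mu_i(K)\ast f$. We apply this to $K=M+sW$, where $M\subseteq E$ and $W$ is a unit cube in $E^\bot$. The measure $S_i(M+sW,\cdot)$ is a polynomial of degree $r$ in $s$. Its leading coefficient is a positive multiple of the area measure of order $j$ of $M$, computed in $E$ (see \cit{Schneider}, Theorem 5.3.1). Letting $s\to\infty$, we see that $g(\bar e\cdot v)$ has a non-negative integral against this area measure.

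Now put $\varrho=Z^{1/j}$, and choose $H$ with $H''=-\varrho'/t$ and $H(0)=\varrho(0)$. Then $H-tH'=\varrho$. The principal radii of the function $H(\bar e\cdot v)$ on $S^{n-1}\cap E$ are $\varrho$, with multiplicity $m-2$, and
\[\varrho+(1-t^2)H''=\varrho\,\frac{jZ+U}{jZ}.\]
They are positive, so $H(\bar e\cdot v)$ is the support function of a body $M\subseteq E$. The normalized $j$th elementary symmetric function of the radii is
\[\varrho^j+\frac j{m-1}\varrho^{j-1}(1-t^2)H''=Z+\frac U{m-1}.\]
This proves (\ref{pos}).

\medskip\noindent\emph{Step 3. For $\phi=P_k^n$ and $A=\phi-t\phi'$, we have $|\lambda_k|\le C\big(\|A\|_r+\|\phi''\|_r/i\big)$.}

Let $Z_0=(1-t^2)^{r/2}A$. Since $A'=-t\phi''$, we have $Z_0'(0)=0$ and
\[U_0=-(1-t^2)Z_0'/t=(1-t^2)^{r/2}\big(rA+(1-t^2)\phi''\big).\]
Therefore $jZ_0+U_0=(1-t^2)^{r/2}\big(iA+(1-t^2)\phi''\big)$ and, by (\ref{ode}),
\[Z_0+\frac{U_0}{m-1}=-\frac{n-1}{m-1}\,\beta_k\,(1-t^2)^{r/2}\phi.\]
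Put $\Theta=11\big(\|A\|_r+\|\phi''\|_r/i\big)$. Then Step 2 applies to both polynomials $Z=\Theta\pm Z_0$ and yields
\[\frac{n-1}{m-1}\,\beta_k\,\frac{R(m-1)}{R(n-1)}\,|\lambda_k|\le\Theta\int g\,d\sigma_m.\]
The claim follows from Step 1, because $\beta_k\ge1$ and $m\ge n/10$.

\medskip\noindent\emph{Step 4. Conclusion.}

Put $\Lambda=\Lambda_k^n(p)$ and $q=(r-p)/3\ge i/30$. If $k$ is even, then (\ref{der}), Lemma \ref{lemenv} and Lemma \ref{lemLambda}(c) give
\[\|\phi''\|_p\le Ck^5\Lambda_{k-2}^{n+4}(p)\le Ck^5\,i\,\Lambda.\]
If $k$ is odd, then in the same way
\[\|\phi'''\|_p\le Ck^7\Lambda_{k-3}^{n+6}(p)\le Ck^7\,i^{3/2}\Lambda,\]
and $\phi''(0)=0$. By (\ref{norms}), we have $\|\phi''\|_{p+q}\le Ck^7\,i\,\Lambda$ in both cases. Using (\ref{norms}) twice more, we get $\|A-\phi(0)\|_r\le q^{-1}\|\phi''\|_{p+q}\le Ck^7\Lambda$. Finally, $|\phi(0)|\le\Lambda_k^n(n/2)\le\Lambda$. The theorem now follows from Step 3. \qed

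\begin{koro}\label{base}
There is an absolute constant $0<\delta<1/5$ with the following property. Let $f$ be admissible of degree $i\ge80$, let $1\le c\le i$, and let $0\le j\le\delta\min\{i,n-c\}$. Then for all $K\in\N_j$ and $L\in\N_c$,
\[Y_{j,c}(K,L)\le\tfrac12\big(\eps_j(K)+\eps_c(L)\big).\]
\end{koro}

\pf We may assume that $j\ge1$, so that $s=\min\{i,n-c\}>5$. Let $p$ be as in Theorem \ref{thmmult}; note that $s/5\le p$. We first show that
\begin{equation}\label{fold}
\int_p^cD_k\,dx\le\int_{s/5}^pD_k\,dx.
\end{equation}
This is clear if $c\le p$, so let $c>p$. We use Lemma \ref{lemLambda}(b). If $p=\lfloor n/2\rfloor$, then $s=n-c\le p$ and
\[\int_p^cD_k=\int_s^{n-p}D_k\le\int_s^pD_k+D_k(p)\le\int_{s-1}^pD_k.\]
Otherwise $p=\lfloor3i/4\rfloor$ and $i<2n/3$. Then $[p,c]\subseteq[i/2,n-i/2]$, and
\[\int_p^cD_k\le\Big(\frac i4+1\Big)D_k\Big(\frac i2\Big)\le\int_{i/5}^{i/2}D_k.\]
This proves (\ref{fold}). It follows that
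\[\log\frac{\Lambda_k^n(j)\Lambda_k^n(c)}{\Lambda_k^n(p)^2}=\int_j^pD_k-\int_p^cD_k\ge\int_j^{s/5}D_k\ge\frac12\log\frac1{5\delta}\cdot\log(1+k).\]
By Theorem \ref{thmmult}, we can therefore fix $\delta$ so small that
\[\lambda_k^2\le\tfrac1{16}\Lambda_k^n(j)\Lambda_k^n(c)\qquad\mbox{for all }k\ge2.\]
Then (\ref{pair}) gives $e^{-Y_{j,c}(K,L)}\ge1-\frac14\sqrt{q_j(K)q_c(L)}$. By Proposition \ref{propq}, we have $q_j\le\min\{1,2\eps_j\}$ and $q_c\le\min\{1,2\eps_c\}$. Since $-\log(1-x)\le\frac43x$ for $0\le x\le\frac14$, we obtain
\[Y_{j,c}(K,L)\le\tfrac13\sqrt{q_j(K)q_c(L)}\le\tfrac13\big(\eps_j(K)+\eps_c(L)\big).\]
\qed

\section{Proof of the main results}

The following two-body inequality is a refined version of Theorem \ref{thm3}.

\begin{satz}\label{thmpair}
There is an absolute constant $C_0$ with the following property. If $C_0\le i\le n-1$ and $f$ is admissible of degree $i$, then for all $K,L\in\N_i$,
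\[Y_{i,i}(K,L)\le C_0\log\frac{en}{n-i}\cdot\eps_i(K)+\eps_i(L).\]
\end{satz}

\pf We first choose weights. With $\delta$ from Corollary \ref{base}, put
\[\Omega=\frac{288}\delta+\log\frac n{n-i},\qquad a_0=\frac i\Omega.\]
Since $n/(n-i)\le i+1$, we may take $i\ge80$ so large, independently of $n$, that
\begin{equation}\label{large}
\log a_0\ge\Omega/2.
\end{equation}
For $1\le c\le i$, let $J_c=\lfloor\delta\min\{i,n-c\}\rfloor$. Put $x_c=0$ for $c\le J_i$, and
\[x_c=\frac{144\,a_0}{c\,(J_c+1)}\qquad\mbox{for }c>J_i.\]
For $c>J_i$, we have
\[x_c\le\frac{144}{\delta\Omega}\cdot\frac i{c\min\{i,n-c\}}.\]
The last fraction is at most $1$, so $x_c\le\frac12$. It is also at most $\frac2c+\frac1{n-c}$. Both $\sum_{J_i<c\le i}\frac1c$ and $\sum_{c\le i}\frac1{n-c}$ are at most $1+\log\frac1\delta+\log\frac n{n-i}\le\Omega$. Hence $\sum_cx_c\le432/\delta$.

For $0\le a,c\le i$, define
\[S(a,c)=\frac{\max\{a,a_0\}}{a_0}\cdot\frac{i+a}i\cdot\prod_{l=1}^c(1+2x_l)\ \ge1.\]
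Then $S(i,i)\le2\Omega\,e^{864/\delta}$. It is therefore enough to prove that
\begin{equation}\label{claim}
Y_{a,c}(K,L)\le S(a,c)\,\eps_a(K)+\eps_c(L),\qquad K\in\N_a,\ L\in\N_c,
\end{equation}
for all $0\le a,c\le i$. We use induction on $a+c$.

If $c=0$, there is nothing to prove. If $a\le J_c$, then (\ref{claim}) follows from Corollary \ref{base}. If $c\le J_i$ and $a\ge1$, then $c\le J_a$, and (\ref{claim}) follows from Corollary \ref{base} with the two bodies interchanged. So let $c>J_i$ and $a>J:=J_c$, and write $S=S(a,c)$.

Suppose that (\ref{claim}) fails, and let $(K,L)$ be a minimizing pair from Lemma \ref{lemext}. Then
\begin{equation}\label{viol}
Y_{a,c}(K,L)>S\eps_a(K)+\eps_c(L).
\end{equation}
From now on, $\eps_j$, $\gamma_j$ and $y_j$ without an argument refer to $K$, and we put $G_j=\gamma_a-\gamma_j$.

\medskip\noindent\emph{Step 1. Lowering the second degree.}

By (\ref{ELL}), the induction hypothesis for $(a,c-1)$, and (\ref{rec}),
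\[Y_{a,c}(K,L)=y_c(L)-y_{c-1}(L)+Y_{a,c-1}(K,L)\le S(a,c-1)\,\eps_a+\frac{c+1}c\,\eps_c(L).\]
We compare this with (\ref{viol}). Since $S-S(a,c-1)=\frac{2x_c}{1+2x_c}S\ge x_cS$, we get
\begin{equation}\label{stepB}
\eps_c(L)>c\,x_cS\eps_a=\frac{144\,a_0}{J+1}\,S\eps_a.
\end{equation}

\medskip\noindent\emph{Step 2. Lowering the first degree.}

We have $y_a-\eps_a-y_j=G_j-\eps_j$. Thus (\ref{ELK}) and (\ref{viol}) give
\[S(G_j-\eps_j)+Y_{j,c}(K,L)>\eps_c(L),\qquad0\le j<a.\]
The induction hypothesis for $(j,c)$ turns this into
\begin{equation}\label{stepA}
G_j>\Big(1-\frac{S(j,c)}S\Big)\eps_j,\qquad0\le j<a.
\end{equation}
For $j=J$, we can use Corollary \ref{base} instead and obtain $SG_J>\frac12\eps_c(L)$. Together with (\ref{stepB}), this yields
\begin{equation}\label{lower}
G_J>\frac{72\,a_0}{J+1}\,\eps_a.
\end{equation}

\medskip\noindent\emph{Step 3. The contradiction.}

By (\ref{two}), $G_J\le\frac a{J+1}\eps_a$. So (\ref{lower}) forces $a>72a_0$. Let $h=\lfloor a/2\rfloor$. Then $h\ge a_0$ and $h\ge a/3$. For $h\le j<a$,
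\[1-\frac{S(j,c)}S=1-\frac{j(i+j)}{a(i+a)}=\frac{a-j}a\Big(1+\frac j{i+a}\Big)\ge\frac{a-j}{\theta a},\]
where
\[\theta=\Big(1+\frac a{6i}\Big)^{-1}\le1-\frac a{7i}.\]
Hence (\ref{stepA}) gives $\eps_j\le\frac{\theta a}{a-j}G_j$. In particular, $\eps_h\le2G_h$. Moreover, by (\ref{rec}),
\[G_{j-1}=G_j+\frac{\eps_j}j\le\Big(1+\frac1j\Big)\Big(1+\frac\theta{a-j}\Big)G_j.\]
We multiply these inequalities for $h<j<a$ and use $G_{a-1}=\eps_a/a$. This shows that
\[G_h\le\frac{\eps_a}a\cdot\frac a{h+1}\cdot e^{\theta(1+\log a)}\le6\,a^{\theta-1}\eps_a.\]
If $J\ge h$, then $G_J\le G_h$. If $J<h$, then $G_J\le G_h+\frac h{J+1}\eps_h$ by (\ref{two}). Since $a\ge J+1$, we have in both cases
\[G_J\le\frac{2a}{J+1}\,G_h\le\frac{12\,a^\theta}{J+1}\,\eps_a.\]
Finally, by (\ref{large}),
\[a^\theta\le a\exp\Big(-\frac{a\log a}{7i}\Big)\le a\,e^{-a/(14a_0)}\le\frac{14}e\,a_0\le6a_0.\]
The last two displays contradict (\ref{lower}). This proves (\ref{claim}). \qed

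\noindent{\it Proof of Theorem \ref{thm3}.} Put $S=C_0\log\frac{en}{n-i}$. By translation invariance and homogeneity, we may assume that $K\in\N_i$. Suppose first that the generating function of $\Phi$ is admissible, and let $L=N_iK=\Phi K/w_i(K)$. By (\ref{self}), $Y_{i,i}(K,L)=y_i(L)$. So Theorem \ref{thmpair} gives $\gamma_i(L)\le S\eps_i(K)$, that is,
\begin{equation}\label{final}
w_{i+1}(\Phi K)^{1/(i+1)}\ge w_i(K)\,e^{-S\eps_i(K)}.
\end{equation}
By the approximation (\ref{approx}), this holds for every $\Phi\in\MVal_i$ with $\Phi B=B$. Since $w_1(\Phi K)=w_i(K)$, it is the assertion. \qed

\noindent{\it Proof of Theorem \ref{thm2}.} We may assume that $K\in\N_{l-1}$. By the left inequality in (\ref{two}),
\[\log\frac{w_i(K)}{w_l(K)^{i/l}}=i(\gamma_{l-1}-\gamma_{i-1})\ge\frac{(i+1)(l-i)}l\,\eps_i\ge\frac12\min\{i,l-i\}\,\eps_i.\]
Let $S$ be as in the previous proof, and note that $S\le C_0(1+\log(i+1))$. If the constant $C$ in the theorem is large enough, then $\frac12\min\{i,l-i\}\ge S+1$. Thus (\ref{final}) gives
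\[w_{i+1}(\Phi K)^{1/(i+1)}\ge w_l(K)^{i/l}\,e^{\eps_i(K)}.\]
This proves (\ref{main}). Equality forces $\eps_i(K)=0$, so that $K$ is a ball. Conversely, equality holds for balls because $\Phi B=B$. \qed

\noindent{\it Proof of Theorem \ref{thm1}.} Scale $\Phi$ so that $\Phi B=B$. Since $\log\frac{en}{n-i}\le2\log n$, Theorem \ref{thm2} applies with $l=n$ once its constant has been doubled. \qed

\end{document}
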